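\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{introremark}{Remark}[maintheorem]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hh}{\hat{h}}
\newcommand{\eps}{\epsilon}

\title[Uniform boundedness via Mordell--Weil]
{Uniform boundedness for unicritical polynomials via the Mordell--Weil theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's effective uniform bound for the number of periodic points of $z^d+c$ in a number field $K$, where $d\geq4$, or $d=3$ and $\sqrt{-3}\notin K$. A single packing argument in a Mordell--Weil lattice treats all $d\geq4$. It replaces Faltings's theorem and the quantitative Mordell and Mordell--Lang theorems on which the original proof depends.
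\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorems of Mazur \cite{Maz77} and Merel \cite{Mer96} bound the torsion of an elliptic curve over a number field independently of the curve. Torsion points are the points with finite orbit under doubling, so one can ask for similar bounds for other maps.

\subsection*{Dynamical uniform boundedness}

Morton--Silverman \cite{MS94} conjectured such bounds for the endomorphisms of projective space of any fixed degree $d\geq2$. For the polynomials $z^d+c$, Zhang \cite[Theorem~1]{Zha26} recently obtained the following result. The purpose of this paper is to prove it using only textbook Diophantine geometry.

\begin{maintheorem}[Zhang]\label{thm:main}
Let $K$ be a number field. Suppose that $d\geq4$, or that $d=3$ and $\Q(\sqrt{-3})\not\subseteq K$. Then, for all $c\in K$, the number of periodic points of $z^d+c$ in $K$ is at most a constant $B_{\Per}(K,d)$ that can be effectively computed from $K$ and $d$.
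\end{maintheorem}

\begin{introremark}
Section~\ref{sec:effective} gives an algorithm for $B_{\Per}(K,d)$. We do not evaluate it numerically; closed formulas for $d\geq5$ can be found in \cite[Section~7]{Zha26}. The cases excluded from Theorem~\ref{thm:main} are not treated here.
\end{introremark}

The most relevant earlier results are the following.
\begin{itemize}
\item Morton--Silverman \cite{MS94} and Benedetto \cite{Ben07} give bounds that depend on the number of places of bad reduction. Pezda \cite{Pez94} and Rajagopal--Zhang \cite{RZ25} give bounds using one place of good reduction.
\item Looper \cite{Loo21} proves uniform boundedness for $z^d+c$ under the $abc$ conjecture and a generalization of it.
\item Zhang \cite{Zha26} shows that ratios of periodic points lift to finitely many twisted Fermat curves. For $d\geq5$, the proof concludes with Faltings's theorem \cite{Fal83}, made quantitative by Yu--Yuan--Zhou \cite{YYZ26}. For $d=4$ these curves have genus one. That case requires a family of curves in an abelian surface and R\'emond's quantitative Mordell--Lang theorem \cite{Rem00}, with the explicit constants of David--Philippon \cite{DP02}.
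\end{itemize}

\subsection*{Proof strategy and organization}

Let $X\subset K$ be a finite union of cycles of $z^d+c$, let $H$ be the height of the tuple of its elements, and fix a nonzero $Q\in X$. Section~\ref{sec:local} proves two facts about the ratios $t=P/Q$ with $P\in X\setminus\{Q\}$. First, they lift to the curve
\[
y^{d-1}=1+t+\dots+t^{d-1}
\]
over a number field $L$ that does not depend on $c$. This is a variant of Zhang's Kummer descent \cite[Theorem~2.10]{Zha26}. The idea is Zhang's, and we give a short proof of the version that we need. Second, at every place where $X$ is large, every ratio is close to a $d$-th root of unity. Clustering of this kind is well known; see Ingram \cite{Ing09} and Looper \cite{Loo21}.

The new step, in Section~\ref{sec:main}, is to combine the two facts. For $d\geq4$ the curve embeds in its Jacobian $J$, and the lifts lie in a ball of radius $O(\sqrt H)$ in $J(L)\otimes\R$. By the second fact, the difference of two lifts is close to a fixed finite set $F\subset J$ at all the places where $X$ is large. When $H$ is large, the product formula forces this difference either to lie in $F$ or to have length $\gg\sqrt H$. Packing then bounds $\#X$, and $H$ cancels. Thus we never need to know whether the curve has finitely many rational points, and genus one needs no special treatment.

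Counting points by repulsion in a Mordell--Weil lattice goes back to Mumford \cite{Mum65}. The closest precedent for our use of it is Helfgott--Venkatesh \cite{HV06}, who obtain repulsion on curves of positive genus by sorting points into congruence classes modulo an auxiliary prime. Here the dynamics supplies the congruences.

Section~\ref{sec:main} ends with the case $d=3$, where we follow Zhang's local argument and include a proof of the period bound that it uses. Section~\ref{sec:effective} checks effectivity. No result from arithmetic dynamics is assumed.

\section{Kummer theory of difference quotients}\label{sec:local}

In this section, $K$ is any number field, $d\geq3$, and $f(z):=z^d+c$ with $c\in K$. Let $X\subset K$ be a nonempty finite union of cycles, so that $f$ permutes $X$. Every finite set of periodic points in $K$ lies in such an $X$, so Theorem~\ref{thm:main} amounts to a bound for $\#X$.

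For a place $v$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and set $n_v:=[K_v:\Q_v]/[K:\Q]$. Set $\eps_v:=2$ if $v$ is archimedean and $\eps_v:=1$ otherwise. Write $\|w\|_v:=\max_i|w_i|_v$, so that the Weil height of a projective point with coordinate vector $w$ is $h(w)=\sum_vn_v\log\|w\|_v$. Define
\[
R_v:=\max\Bigl\{1,\ \max_{P\in X}|P|_v\Bigr\},
\qquad
h(X):=\sum_vn_v\log R_v.
\]
The number $h(X)$ does not change when $K$ is enlarged. It is an upper bound for $h(P)$ and $h(P/Q)$ whenever $P,Q\in X$ and $Q\neq0$.

\subsection{Places where the points are large}

We first compare the ratios of points of $X$ with the $d$-th roots of unity.

\begin{lemma}\label{lem:cluster}
Let $v$ be a place with $R_v>\eps_v$. For all $P,Q\in X$,
\[
|Q|_v^d\geq R_v^d/\eps_v
\qquad\text{and}\qquad
|(P/Q)^d-1|_v\leq\eps_v/R_v.
\]
In particular, $|Q|_v=R_v$ if $v$ is finite.
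\end{lemma}

\begin{proof}
Since $f(P)$ and $f(Q)$ belong to $X$,
\begin{equation}\label{eq:basic}
|P^d-Q^d|_v=|f(P)-f(Q)|_v\leq\eps_vR_v.
\end{equation}
First take $P$ with $|P|_v=R_v$. If $v$ is finite, then \eqref{eq:basic} gives $|Q|_v=R_v$. If $v$ is archimedean, it gives $|Q|_v^d\geq R_v^d-2R_v\geq R_v^d/2$, because $R_v^{d-1}\geq4$. For arbitrary $P$, dividing \eqref{eq:basic} by $|Q|_v^d$ now gives $|(P/Q)^d-1|_v\leq\eps_v^2R_v^{1-d}\leq\eps_v/R_v$.
\end{proof}

Distances between distinct $P,Q\in X$ are governed by the difference quotient
\[
G(P,Q):=\frac{f(P)-f(Q)}{P-Q}=P^{d-1}+P^{d-2}Q+\dots+Q^{d-1}.
\]

\begin{lemma}\label{lem:distance}
Let $v\nmid d$ be a finite place with $R_v>1$. For distinct $P,Q\in X$, there is an integer $j\geq0$ such that
\[
R_v^{j(d-1)}|P-Q|_v=|f^j(P)-f^j(Q)|_v=R_v.
\]
\end{lemma}

\begin{proof}
If $|P-Q|_v<R_v=|Q|_v$, then $P/Q$ reduces to $1$, so $G(P,Q)/Q^{d-1}$ reduces to $d\neq0$. Thus $f$ multiplies every distance in $X$ that is less than $R_v$ by exactly $R_v^{d-1}$. No distance in $X$ exceeds $R_v$, so the distance between the iterates of $P$ and $Q$ must reach $R_v$. Let $j$ be the first index at which it does.
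\end{proof}

\subsection{Roots in a fixed field}

At the places with $R_v=1$, we use a form of Benedetto's product identity \cite{Ben01} instead.

\begin{proposition}\label{prop:kummer}
There is a finite extension $L/K$, depending only on $K$ and $d$, in which $G(P,Q)$ is a $(d-1)$-st power for all distinct $P,Q\in X$.
\end{proposition}

\begin{proof}
We claim that $d-1$ divides the order of $G(P,Q)$ at each finite place $v\nmid d$. If $R_v>1$, apply Lemma~\ref{lem:distance} to $(P,Q)$ and to $(f(P),f(Q))$. It shows that $|G(P,Q)|_v$ is an integer power of $R_v^{d-1}=|Q|_v^{d-1}$. If $R_v=1$, then all the difference quotients are $v$-integral. Their product over all ordered pairs of distinct points of $X$ is $1$, since $f$ permutes these pairs. Hence each is a $v$-adic unit, and the claim follows.

Fix a finite set $S$ of places, containing the archimedean places and those dividing $d$, such that $\calo_{K,S}$ is a principal ideal domain. By the claim, $G(P,Q)$ is an $S$-unit times a $(d-1)$-st power in $K$. Let $L$ be obtained by adjoining a $(d-1)$-st root of each member of a finite generating set of $\calo_{K,S}^\times$.
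\end{proof}

\section{Uniform bounds for periodic points}\label{sec:main}

We first prove a height inequality on a fixed curve, in which no dynamics appears. Together with Section~\ref{sec:local}, it settles all $d\geq4$. We then treat $d=3$.

\subsection{A gap principle}\label{sec:gap}

Let $d\geq4$, and let $C/\Q$ be the affine curve
\[
C:\quad y^{d-1}=1+t+\dots+t^{d-1}.
\]
The right side has $d-1$ distinct roots, so the closure of $C$ in $\P^2$ is smooth of genus $g=(d-2)(d-3)/2\geq1$. Let $J$ be the Jacobian of this closure, embedded in some $\P^N$ over $\Q$ by a symmetric very ample line bundle. Write $x-x'\in J$ for the class of the divisor $(x)-(x')$. We use three standard facts \cite[Sections A.8 and B.5, and Theorem C.0.1]{HS00}.
\begin{itemize}
\item The map $(x,x')\mapsto x-x'$ is a morphism $C\times C\to J$ over $\Q$. Since $g\geq1$, it is injective in $x$ for fixed $x'$.
\item The N\'eron--Tate height $\hh(z):=\lim_n4^{-n}h(2^nz)$ satisfies $\hh=h+O(1)$ on $J(\overline\Q)$.
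\item For a number field $L$, the group $J(L)$ is finitely generated, and $\hh$ induces a positive definite quadratic form on $J(L)\otimes\R$.
\end{itemize}

Let $T\subset C(\overline\Q)$ be the set where $t^d=1$. It consists of $d-1$ points with $y=0$ and $d-1$ points with $t=1$. Hence
\[
F:=\{x-x'\mid x,x'\in T\}
\]
has at most $4(d-1)^2$ elements. For points $x=(t,y)$ and $x'=(t',y')$ of $C$ over a number field, and a place $v$ of that field, set
\[
\delta_v(x,x'):=\min\bigl\{1,\ \max\{|t^d-1|_v,\,|t'^d-1|_v\}\bigr\}.
\]
Part (b) of the next lemma says that two points close to $T$ repel each other unless their difference is in $F$. It is a Liouville inequality, of the kind formalized by Silverman \cite{Sil87}, and we prove it directly.

\begin{lemma}\label{lem:gap}
There is a constant $a\geq1$, depending only on $d$, such that the following hold for every number field $L$ and all $x=(t,y)$ and $x'=(t',y')$ in $C(L)$.
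\begin{enumerate}[(a)]
\item $\hh(x-x')\leq a\bigl(1+\max\{h(t),h(t')\}\bigr)$.
\item If $x-x'\notin F$, then $-\sum_vn_v\log\delta_v(x,x')\leq a\bigl(1+\hh(x-x')\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We fix some polynomial identities and then evaluate them at each place. Since $\hh=h+O(1)$, we may replace $\hh$ by $h$ in both assertions.

\emph{Step 1: the identities.}
Let $A$ be the coordinate ring of $C\times C$ over $\Q$. Cover $C\times C$ by finitely many open sets $\{s_i\neq0\}$, with $s_i\in A$, on each of which the difference map is given by a tuple of elements of $A$. Multiplying the $i$-th tuple by $s_i$ gives tuples $p_i=(p_{i0},\dots,p_{iN})\in A^{N+1}$ with the following property: at every point $(x,x')$, each $p_i$ is either zero or a coordinate vector of $x-x'$, and some $p_i$ is nonzero.

The set $F$ is finite and Galois stable, so it is the common zero set in $\P^N$ of finitely many forms $\Phi_k$ over $\Q$ of one degree $m\geq1$. Every $\Phi_k(p_i)$ vanishes on $T\times T$. The Nullstellensatz therefore gives an integer $e\geq1$ and elements $q_{ij},\alpha_{ik},\beta_{ik}\in A$ such that
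\begin{equation}\label{eq:null}
1=\sum_{i,j}q_{ij}p_{ij},
\qquad
\Phi_k(p_i)^e=(t^d-1)\alpha_{ik}+(t'^d-1)\beta_{ik}.
\end{equation}

\emph{Step 2: the upper bound.}
Write $U\ll V$ for $U\leq\gamma_vV$, where $\gamma_v\geq1$ depends only on $d$ and the place of $\Q$ below $v$, and equals $1$ above all but finitely many primes. Then $\sum_vn_v\log\gamma_v$ depends only on $d$. The equation of $C$ gives $|y|_v\ll\max\{1,|t|_v\}$, and likewise for $y'$. Hence each of the finitely many functions $\psi\in\{p_{ij},q_{ij},\alpha_{ik},\beta_{ik}\}$ satisfies
\begin{equation}\label{eq:size}
|\psi(x,x')|_v\ll\max\{1,|t|_v,|t'|_v\}^b,
\end{equation}
where $b$ bounds their degrees as polynomials in $t,y,t',y'$. Applying this to a tuple $p_i$ that is nonzero at $(x,x')$ gives $h(x-x')\leq b\,(h(t)+h(t'))+O(1)$. This proves (a).

\emph{Step 3: the lower bound.}
Let $w\in L^{N+1}$ be a coordinate vector of $x-x'\notin F$, and choose $k$ with $\Phi_k(w)\neq0$. We claim that, at every place $v$,
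\begin{equation}\label{eq:liouville}
\left(\frac{|\Phi_k(w)|_v}{\|w\|_v^m}\right)^{e}\ll\delta_v(x,x').
\end{equation}
If $\delta_v(x,x')=1$, this is the triangle inequality. Otherwise $|t|_v,|t'|_v\leq\eps_v$, so every function in \eqref{eq:size} has absolute value $\ll1$ at $(x,x')$. The two identities in \eqref{eq:null} then give, for some $i$ depending on $v$,
\[
1\ll\|p_i(x,x')\|_v,
\qquad
|\Phi_k(p_i(x,x'))|_v^e\ll\delta_v(x,x').
\]
The vector $p_i(x,x')$ is a nonzero multiple of $w$, and the left side of \eqref{eq:liouville} is invariant under scaling $w$. This proves the claim.

Take logarithms in \eqref{eq:liouville} and sum with the weights $n_v$. The product formula removes $\Phi_k(w)$ and leaves
\[
-\sum_vn_v\log\delta_v(x,x')\leq em\,h(x-x')+O(1).\qedhere
\]
\end{proof}

\subsection{The case \texorpdfstring{$d\geq4$}{d >= 4}}

For lifts of periodic points, both bounds in Lemma~\ref{lem:gap} have the order of $h(X)$.

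\begin{proposition}\label{prop:dge4}
Let $K$ be a number field and let $d\geq4$. Take $L$ from Proposition~\ref{prop:kummer} and $a$ from Lemma~\ref{lem:gap}, and set $r:=\rank J(L)$. For every $c\in K$, every finite union $X\subset K$ of cycles of $z^d+c$ satisfies
\[
\#X\leq\max\Bigl\{\#\{P\in K\mid h(P)\leq4a\},\ \ 1+4(d-1)^2(4a+1)^r\Bigr\}.
\]
\end{proposition}

\begin{proof}
We may assume that $\#X\geq2$. We may also assume that $H:=h(X)>4a$, since otherwise every $P\in X$ has $h(P)\leq4a$. Fix a nonzero $Q\in X$ and set $X':=X\setminus\{Q\}$. By Proposition~\ref{prop:kummer}, for each $P\in X'$ we can choose a point
\[
x_P:=\left(\frac PQ,\ \frac{G(P,Q)^{1/(d-1)}}{Q}\right)\in C(L).
\]
These points are distinct.

Let $P,P'\in X'$, and set $\rho:=\sqrt{H/(2a)}$. Lemma~\ref{lem:gap}(a) gives
\begin{equation}\label{eq:upper}
\hh(x_P-x_{P'})\leq a(1+H)\leq2aH=(2a\rho)^2.
\end{equation}
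Next, $\delta_v(x_P,x_{P'})\leq\eps_v/R_v$ at every place $v$ of $L$. This is trivial if $R_v\leq\eps_v$, and otherwise it is Lemma~\ref{lem:cluster} over $L$. Hence
\[
-\sum_vn_v\log\delta_v(x_P,x_{P'})\geq H-\log2\geq\frac H2+a,
\]
and Lemma~\ref{lem:gap}(b) gives
\begin{equation}\label{eq:lower}
\hh(x_P-x_{P'})\geq\rho^2
\qquad\text{unless }x_P-x_{P'}\in F.
\end{equation}

Fix $P_0\in X'$, and let $z_P$ be the image of $x_P-x_{P_0}$ in the $r$-dimensional Euclidean space $J(L)\otimes\R$ with norm $\hh^{1/2}$. Choose a maximal subset $Y\subseteq X'$ whose vectors $z_P$ have pairwise distances at least $\rho$. The open balls of radius $\rho/2$ about these vectors are disjoint. By \eqref{eq:upper}, they lie in the ball of radius $2a\rho+\rho/2$ about the origin. Comparing volumes gives $\#Y\leq(4a+1)^r$.

By maximality, for each $P\in X'$ there is a $P'\in Y$ with $\hh(x_P-x_{P'})<\rho^2$. Then $x_P-x_{P'}\in F$ by \eqref{eq:lower}. Since $P'$ and $x_P-x_{P'}$ determine $P$,
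\[
\#X'\leq\#F\cdot\#Y\leq4(d-1)^2(4a+1)^r.\qedhere
\]
\end{proof}

\subsection{The case \texorpdfstring{$d=3$}{d = 3}}

Here $C$ has genus zero, and we work at a single place as in \cite[Section~3.4]{Zha26}. We need only a crude form of the local period bounds of \cite{MS94,Pez94}, which has the following standard proof.

\begin{lemma}\label{lem:period}
Let $\calo_v$ be the valuation ring of a number field at a place above the prime $p$, and set $M:=\#(\calo_v/p^2\calo_v)$. Every periodic point $P\in\calo_v$ of a polynomial $f\in\calo_v[z]$ has period at most $M^2$.
\end{lemma}

\begin{proof}
All congruences are modulo $p^2\calo_v$. Choose $1\leq k\leq M$ with $f^k(P)\equiv P$, and let $u\leq M$ be the order of $(\calo_v/p^2\calo_v)^\times$. We show that $f^{ku}(P)=P$. If not, then $P$ has prime period $\ell$ under some iterate $\phi=f^{kun}$. The differences $\Delta_i:=\phi^{i+1}(P)-\phi^i(P)$ are nonzero. Since $f^k$ preserves the class of $P$, Taylor expansion and the chain rule give
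\[
\Delta_{i+1}/\Delta_i\equiv\phi'(P)\equiv\bigl((f^k)'(P)\bigr)^{un}.
\]
This class is a unit because $\Delta_\ell=\Delta_0$, so it is $1$ by the choice of $u$. Thus $0=\sum_{i=0}^{\ell-1}\Delta_i/\Delta_0\equiv\ell$, which is impossible because $\ell/p^2\notin\calo_v$.
\end{proof}

Suppose that $\Q(\sqrt{-3})\not\subseteq K$. By Chebotarev's theorem, some finite place $v\nmid3$ is inert in $K(\sqrt{-3})$. The only cube root of unity in its residue field is $1$. Fix such a $v$, and let $M$ be as in Lemma~\ref{lem:period}.

\begin{proposition}\label{prop:d3}
For $K$ and $M$ as above and every $c\in K$, every finite union $X\subset K$ of cycles of $f(z)=z^3+c$ satisfies $\#X\leq3^{M^2+1}$.
\end{proposition}

\begin{proof}
We may assume that $\#X\geq2$. If $R_v>1$, then Lemma~\ref{lem:cluster} shows that every ratio of points of $X$ reduces to a cube root of unity, hence to $1$. All distances in $X$ are then less than $R_v$, contrary to Lemma~\ref{lem:distance}.

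Therefore $X\subset\calo_v$, and $c=f(P)-P^3\in\calo_v$ for any $P\in X$. By Lemma~\ref{lem:period}, every point of $X$ is a root of $f^n(z)-z$ for some $1\leq n\leq M^2$. These polynomials have at most $\sum_{n=1}^{M^2}3^n\leq3^{M^2+1}$ roots in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds in Propositions~\ref{prop:dge4} and~\ref{prop:d3} depend only on $K$ and $d$, and the first is finite by Northcott's theorem. Section~\ref{sec:effective} shows how to compute an upper bound for each.
\end{proof}

\section{Effectivity}\label{sec:effective}

For $d=3$, one finds $v$, and hence $M$, by listing the primes of $K$ until one has norm congruent to $2$ modulo $3$. For $d\geq4$, we need to compute $a$, bound the number of points of height at most $4a$, and bound $r$.

\subsection{The height constants}

A projective model of $J$ can be found by exhaustive search. Enumerate the finite lists of polynomials over $\Q$, and test by elimination theory whether a list defines
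\begin{itemize}
\item an abelian variety $J'\subset\P^N$ of dimension $g$, with its group law;
\item a morphism $C\to J'$ whose sum map $C^g\to J'$ has degree $g!$;
\item $N+1$ quartic forms, with no common zero on $J'$, that give doubling.
\end{itemize}
The second condition says that the induced homomorphism $J\to J'$ has degree one, so it is an isomorphism. The third gives $[2]^*\calo(1)\cong\calo(4)$, so $\calo(1)$ is symmetric. The search terminates because a high power of a symmetric ample bundle gives a projectively normal embedding of $J$, and this embedding, with the map $x\mapsto x-(0,1)$, passes all three tests.

The Nullstellensatz for the quartic forms yields a computable $\kappa$ with $|h(2z)-4h(z)|\leq\kappa$ on $J(\overline\Q)$. Telescoping gives $|\hh-h|\leq\kappa/3$. The tuples $p_i$, the forms $\Phi_k$, and the identities \eqref{eq:null} are computed from the model by Gr\"obner bases. Every other constant in Lemma~\ref{lem:gap} comes from their degrees and coefficients by the triangle inequality. Hence $a$ is computable from $d$.

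Set $D:=[K:\Q]$. An element of $K$ of height at most $4a$ is a root of a nonzero integer polynomial of degree at most $D$ whose coefficients have absolute value at most $(2e^{4a})^D$. This bounds the first term in Proposition~\ref{prop:dge4}.

\subsection{The rank}

The field $L$ is computed from the class group and the $S$-units of $K$. We need only an upper bound for $r$, which the proof of the weak Mordell--Weil theorem supplies \cite[Section~C.1]{HS00}. The closure of $C$, and hence $J$, has good reduction at the primes not dividing the even integer $d(d-1)$. Set $L':=L(J[2])$. Compute a finite set $S'$ of places of $L'$, containing the archimedean places and those dividing $d(d-1)$, such that $\calo_{L',S'}$ is a principal ideal domain. The Kummer map embeds $J(L')/2J(L')$ in the product of $2g$ copies of $\calo_{L',S'}^\times/(\calo_{L',S'}^\times)^2$. Thus $r\leq2g\cdot\#S'$, and $B_{\Per}(K,d)$ is effectively computable.

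\end{document}
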